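\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,indentfirst,geometry}
\def\pre{\mathrm{pre}}
\def\post{\mathrm{post}}
\def\As{\mathrm{As}}
\def\Lie{\mathrm{Lie}}
\def\Ab{\mathop{\mathrm{Ab}}}
\def\gr{\mathop{\mathrm{gr}}}
\def\ad{\mathop{\mathrm{ad}}}
\def\Der{\mathop{\mathrm{Der}}}
\def\tr{\triangleright}

\begin{document}

\begin{center}
{\Large
A short proof of the Poincar\'{e}--Birkhoff--Witt theorem \\ for pre-Lie and post-Lie algebras}

\smallskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We deduce the Poincar\'{e}--Birkhoff--Witt theorem for the pairs $(\pre\Lie,\pre\As)$ and $(\post\Lie,\post\As)$ from the classical one by inverting a single triangular linear map. The proof gives explicit bases of the universal enveloping algebras, and for post-Lie algebras it works over any field.
\end{abstract}

\section{Introduction}

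Pre-Lie algebras go back to the works of E.~Vinberg~\cite{Vinberg} and M.~Gerstenhaber~\cite{Gerst} of the 1960s. In 2007, B.~Vallette~\cite{Vallette} introduced the wider class of post-Lie algebras. These are Lie algebras with a second bilinear product $\tr$ such that
\begin{equation}\label{postLie}
\begin{gathered}
x\tr[y,z]=[x\tr y,z]+[y,x\tr z],\\
x\tr(y\tr z)-y\tr(x\tr z)=(x\tr y-y\tr x+[x,y])\tr z.
\end{gathered}
\end{equation}
A pre-Lie algebra is a post-Lie algebra with zero bracket.

The associative counterparts are due to J.-L.~Loday (2001,~\cite{Loday}) and to J.-L.~Loday and M.~Ronco (2004,~\cite{LR}). A postassociative (tridendriform) algebra has bilinear products $\succ,\prec,\cdot$ which, together with their sum $a*b=a\succ b+a\prec b+a\cdot b$, satisfy
\begin{equation}\label{postAs}
\begin{gathered}
(a*b)\succ c=a\succ(b\succ c),\quad (a\succ b)\prec c=a\succ(b\prec c),\\
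(a\prec b)\prec c=a\prec(b*c),\quad (a\succ b)\cdot c=a\succ(b\cdot c),\\
(a\prec b)\cdot c=a\cdot(b\succ c),\quad (a\cdot b)\prec c=a\cdot(b\prec c),\quad
(a\cdot b)\cdot c=a\cdot(b\cdot c).
\end{gathered}
\end{equation}
It is called preassociative (dendriform) if the product $\cdot$ is zero. The operations
$$
a\tr b=a\succ b-b\prec a,\qquad [a,b]=a\cdot b-b\cdot a
$$
turn a preassociative (postassociative) algebra $D$ into a pre-Lie (post-Lie) algebra $D^{(-)}$. In each of the two cases, the functor $D\mapsto D^{(-)}$ has a left adjoint $C\mapsto U(C)$, the universal enveloping algebra.

In 2014, A.A.~Mikhalev and I.~Shestakov~\cite{MS} defined the Poincar\'{e}--Birkhoff--Witt (PBW) property for such functors. Filter $U(C)$ by the spans $U_n(C)$ of monomials of degree at most $n$ in the elements of $C$, and let $\Ab C$ be the space $C$ with zero operations. There is a canonical epimorphism
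\begin{equation}\label{canonical}
U(\Ab C)\to\gr U(C)
\end{equation}
sending $c\in C$ to its image in $U_1(C)$. The two varieties form a {\it PBW-pair} if \eqref{canonical} is bijective for all $C$.

{\bf Problem}. Show that $(\pre\Lie,\pre\As)$ and $(\post\Lie,\post\As)$ are PBW-pairs, and construct $U(C)$ together with a linear basis.

For pre-Lie algebras, the PBW question was raised by J.-L.~Loday (see~\cite{DT}) and P.~Kolesnikov~\cite{Kol}. In 2018, V.~Dotsenko and P.~Tamaroff~\cite{DT} answered it by proving that the operad $\pre\As$ is a free right $\pre\Lie$-module.

In 2019, V.~Gubarev~\cite{GubPBW} solved the whole Problem, having earlier proved that $C$ embeds into $U(C)$~\cite{GubPre,GubPost}. He realized $U(C)$ inside an associative Rota--Baxter algebra. His proof uses the structure of the universal enveloping Lie Rota--Baxter algebra of $C$ and a check of compositions for a Gr\"{o}bner--Shirshov basis.

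Also in 2019, V.~Dotsenko~\cite{Dots} gave an operadic proof for post-Lie algebras. It rests on a Gr\"{o}bner basis computation in a shuffle operad with six generators, a freeness criterion for modules, and a spectral sequence. In 2020, V.~Dotsenko and L.~Foissy~\cite{DF} derived the pre-Lie case from a freeness theorem for the brace operad. All these proofs of the PBW property are carried out in characteristic zero.

Here we give an elementary proof of the main theorem of~\cite{GubPBW} (Theorem~5 of the arXiv version, Theorem~2 below). Its only substantial input is the classical PBW theorem. There are no compositions to check and no operads. The post-Lie case is obtained over an arbitrary field, while in the pre-Lie case characteristic zero is necessary (Example~2).

The idea is as follows. The algebra $C$ gives a Lie algebra $\hat C=C\oplus C'$. In the ordinary enveloping algebra of $\hat C$, consider the subalgebra $A$ generated by $C'$ and the ideal $M$ generated by $C$; in the pre-Lie case we factor out $M^2$. The map $c'\mapsto c$ extends to a difference operator $d\colon A\to M$. If $d$ were bijective, then $d^{-1}$ would act like a Rota--Baxter operator and make $M$ a pre- or postassociative algebra. So we adjoin free variables $z_w$ with $d(z_w)=w$ for an explicit set of missing words $w$. After that, $d$ is triangular with nonzero diagonal, and $M$ turns out to be $U(C)$.

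Several ingredients are known. The doubles of Section~2.2 are those of V.~Gubarev and P.~Kolesnikov~\cite{GK}, and $\hat C$ is also the starting point of~\cite{GubPre,GubPost}. The description of pre- and postassociative algebras by invertible relative Rota--Baxter operators is due to C.~Bai, L.~Guo and X.~Ni~\cite{Bai,BGN}. The leading term $m\,y(y')^{m-1}$ of $d((y')^m)$ already occurs in the relations of~\cite{GubPBW}, and adjoining variables with prescribed images under $d$ is in the spirit of J.~Tate~\cite{Tate}. Our contribution is the choice of the variables $z_w$ and Lemma~4, which takes the place of the Gr\"{o}bner-type computations.

\section{Preliminaries}

All algebras are over a field $\Bbbk$, and associative algebras are not required to have a unit.

\subsection{Ordered words}

Let $\mathfrak g$ be a Lie algebra with a linearly ordered basis $X$, and let $Z$ be a set disjoint from $X$. Denote by $T(\mathfrak g,Z)$ the associative algebra with generators $X\cup Z$ and relations $x_1x_2-x_2x_1=[x_1,x_2]$, $x_1,x_2\in X$.

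A {\it block} of a word in $X\cup Z$ is a maximal run of consecutive letters from $X$. A word is {\it ordered} if all its blocks are nondecreasing. To {\it sort} a word means to rearrange each block in nondecreasing order.

{\bf Lemma 1}. The nonempty ordered words form a basis of $T(\mathfrak g,Z)$.

{\sc Proof}. Let $H$ be the unital universal enveloping algebra of $\mathfrak g$. With a unit adjoined, $T(\mathfrak g,Z)$ is the free product of $H$ and $\Bbbk\langle Z\rangle$, that is, $\bigoplus_{r\geq0}H\otimes(\Bbbk Z\otimes H)^{\otimes r}$. By the classical PBW theorem, the nondecreasing words in $X$ form a basis of $H$. \hfill$\square$

\subsection{Doubles of pre- and postalgebras}

For a space $V$, let $V'=\{v'\mid v\in V\}$ be a copy of $V$. If $D$ is any space with three bilinear products $\succ,\prec,\cdot$, we make $\hat D=D\oplus D'$ an algebra with the ideal $D$ by
\begin{equation}\label{hatD}
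ab=a\cdot b,\quad a'b=a\succ b,\quad ab'=a\prec b,\quad a'b'=(a*b)'.
\end{equation}
If $C$ is a pre- or post-Lie algebra, we extend its bracket to an alternating bracket on $\hat C=C\oplus C'$ by
\begin{equation}\label{hatC}
[x',y]=x\tr y,\qquad [x',y']=(x\tr y-y\tr x+[x,y])'.
\end{equation}

{\bf Lemma 2} (cf.~\cite{GK}).
a) $D$ satisfies \eqref{postAs} if and only if $\hat D$ is associative.

b) $\hat C$ is a Lie algebra with the ideal $C$ and the subalgebra $C'$. The map $x'\mapsto x'+x$ is a homomorphism $C'\to\hat C$.

c) If $D$ satisfies \eqref{postAs} and $f\colon C\to D^{(-)}$ is a homomorphism, then the map $x+y'\mapsto f(x)+f(y)'$ takes brackets in $\hat C$ to commutators in $\hat D$.

{\sc Proof}. a) The seven identities \eqref{postAs} express associativity for the seven kinds of triples with at least one unprimed factor. Their sum is the associativity of $*$, which is the eighth kind.

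b) Put $l_x(y)=x\tr y$. By \eqref{postLie}, the pairs $(x,l_x)$ form a subalgebra of the Lie algebra $C\rtimes\Der(C)$, and its bracket is that of $C'$. Hence $C'$ is a Lie algebra acting on $C$ by the derivations $l_x$, and $\hat C=C\rtimes C'$. Further,
$$
[x'+x,y'+y]=[x',y']+(x\tr y-y\tr x+[x,y]),
$$
which is the last claim.

c) Compare \eqref{hatC} with the commutators of the products \eqref{hatD}. \hfill$\square$

\subsection{Rota--Baxter algebras}

This subsection is needed only for Theorem~2a. An RB-algebra of weight $\lambda\in\Bbbk$ is an algebra with a linear operator $P$ such that
\begin{equation}\label{RB}
P(u)P(v)=P(P(u)v+uP(v)+\lambda uv).
\end{equation}
We take $\lambda=0$ for prealgebras and any fixed $\lambda\neq0$ for postalgebras. An associative RB-algebra is a pre- or postassociative algebra under $u\succ v=P(u)v$, $u\prec v=uP(v)$, $u\cdot v=\lambda uv$. A Lie RB-algebra is a pre- or post-Lie algebra under $u\tr v=[P(u),v]$ and the bracket $\lambda[u,v]$, see~\cite{Aguiar,BBGN,Fard}.

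{\bf Lemma 3}~\cite{GK}. A pre- or postassociative algebra $D$ embeds into an associative RB-algebra of weight $\lambda$, namely into $\hat D$.

{\sc Proof}. If $\lambda=0$, put $P(a+b')=a'$. For $u=a+b'$, $v=c+e'$, both sides of \eqref{RB} equal $(a*c)'$. By \eqref{hatD}, the inclusion $D\subset\hat D$ preserves $\succ$ and $\prec$.

If $\lambda\neq0$, note that $\hat D$ is the direct sum of the subspaces $D'$ and $\{a+a'\mid a\in D\}$, and that both are subalgebras. Write $u=u_1+u_2$ accordingly and put $P(u)=-\lambda u_1$. The right-hand side of \eqref{RB} is $\lambda P(u_2v_2-u_1v_1)=\lambda^2u_1v_1$, as required. Since $P(a/\lambda)=a'$, the map $a\mapsto a/\lambda$ preserves $\succ,\prec,\cdot$. \hfill$\square$

\section{The PBW theorem for pre-Lie and post-Lie algebras}

We treat two cases at once. In the {\it post-case}, $C$ is a post-Lie algebra and $\Bbbk$ is arbitrary. In the {\it pre-case}, $C$ is a pre-Lie algebra and $\mathrm{char}\,\Bbbk=0$.

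Fix a linearly ordered basis $Y$ of $C$. Order the basis $X=Y\cup Y'$ of $\hat C$ by placing each $y'$ immediately after $y$. For any set $Z$ of extra letters, we call a nonempty word in $X\cup Z$
\begin{itemize}
\item {\it normal} if it is ordered and, in the pre-case, has at most one occurrence of a letter from $Y$;
\item {\it mixed} if it contains a letter from $Y'$ and a letter from $Y$, where in the pre-case the former must stand somewhere to the left of the latter.
\end{itemize}
Now we choose $Z$. Put $Z_0=\emptyset$,
$$
Z_{k+1}=\{z_w\mid w\mbox{ is a mixed normal word in }X\cup Z_k\mbox{ whose last letter is in }X\},
$$
and let $Z$ be the union of the increasing sets $Z_k$. Thus $Z$ has exactly one letter $z_w$ for every mixed normal word $w$ in $X\cup Z$ ending in a letter from $X$. Each $z_w$ is an indivisible symbol: the letters of its index do not count as letters of a word containing $z_w$.

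Let $B=T(\hat C,Z)$ in the post-case. In the pre-case $[C,C]=0$, so $T(\hat C,Z)$ is graded by the number of letters from $Y$, and we let $B$ be its quotient by the components with two or more such letters. By Lemma~1, in both cases the normal words form a basis of $B$.

Denote by $E$ the set of normal words containing a letter from $Y$. Since $C$ is an ideal of $\hat C$, the space $M=\Bbbk E$ is the ideal of $B$ generated by $Y$. In the pre-case, $M^2=0$. The remaining normal words span the subalgebra $A$ generated by $Y'\cup Z$, and $A\cong T(C',Z)$ by Lemma~1.

By Lemma~2b, there is a homomorphism $\sigma\colon A\to B$ with $\sigma(y')=y'+y$ and $\sigma(z_w)=z_w+w$. It is the identity modulo $M$. So $d(a)=\sigma(a)-a$ defines a linear map $d\colon A\to M$, and
\begin{equation}\label{Leibniz}
d(y')=y,\qquad d(z_w)=w,\qquad d(ab)=a\,d(b)+d(a)\,b+d(a)d(b).
\end{equation}

Define the {\it degree} of a word additively, with $\deg x=1$ for $x\in X$ and $\deg z_w=\deg w$. Let $A_n$, $M_n$, $B_n$ be the spans of the normal words of degree at most $n$ in $A$, $M$, $B$ respectively. Interchanging two adjacent letters from $X$ changes a word by words of smaller degree. Hence, by induction on $n$, a word of degree $n$ lies in $B_n$ and is congruent to its sorted word modulo $B_{n-1}$.

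For instance, in the pre-case, for $y_1<y_2$ we have
$$
d(y_1'y_2')=y_1y_2'+y_1'y_2,\qquad d(z_{y_1'y_2})=y_1'y_2,
$$
where $y_1'y_2$ is mixed and $y_1y_2'$ is not. This triangular shape holds in general.

{\bf Lemma 4}. The map $d\colon A\to M$ is bijective, and $d(A_n)=M_n$ for all $n$.

{\sc Proof}. Let $u=t_1\ldots t_r$, $t_i\in Y'\cup Z$, be a normal word of degree $n$. Then
$$
d(u)=(t_1+d(t_1))\ldots(t_r+d(t_r))-t_1\ldots t_r
$$
is the sum of the words obtained by replacing $t_i$ with $d(t_i)$ at a nonempty set of positions (at exactly one position in the pre-case, as $M^2=0$). We sort these words and call the results the {\it terms} of $u$. They belong to $E$ and have degree $n$. Thus $d(A_n)\subset M_n$, and the induced map
$$
\bar d\colon A_n/A_{n-1}\to M_n/M_{n-1}
$$
sends $u$ to the sum of its terms. Since $A_0=M_0=0$, it suffices to prove that $\bar d$ is bijective for each $n\geq1$.

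Sorting does not change the relative order of the letters of an ordered subword. As the index of any $z_w$ is ordered and mixed, we see that
\begin{equation}\label{mixed}
\mbox{a term in which some letter from $Z$ was replaced is mixed.}
\end{equation}
Let $K\subset A_n/A_{n-1}$ be spanned by the words in $Z$ alone, and let $N\subset M_n/M_{n-1}$ be spanned by the mixed normal words. By \eqref{mixed}, $\bar d(K)\subset N$.

{\it Step 1: $\bar d\colon K\to N$ is bijective.}
Let $u=z_{w_1}\ldots z_{w_r}$. If the last replaced letter is the $i$-th one, then the term ends in exactly $r-i$ letters from $Z$, because $w_i$ ends in a letter from $X$. Therefore
$$
\bar d(u)=w_1z_{w_2}\ldots z_{w_r}+(\mbox{mixed words ending in fewer than $r-1$ letters from }Z).
$$
Every mixed normal word equals $w_1z_{w_2}\ldots z_{w_r}$ for exactly one such $u$: cut it after its last letter from $X$. So the map $K\to N$ is unitriangular with respect to $r$, and hence bijective.

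{\it Step 2: $\bar d$ induces a bijection between the quotients by $K$ and by $N$.}
The first quotient has the basis of normal words $u\in A$ of degree $n$ containing a letter from $Y'$. The second has the basis of non-mixed words of degree $n$ from $E$. By \eqref{mixed}, we may discard all terms of $u$ in which a letter from $Z$ was replaced.

In the post-case, a term is also mixed if some letter from $Y'$ was left in place. So $\bar d(u)\equiv u^\circ$ modulo $N$, where $u^\circ$ is $u$ with every letter $y'$ changed to $y$. The non-mixed words of $E$ are those without letters from $Y'$, so $u\mapsto u^\circ$ is a bijection between the two bases.

In the pre-case, write $u=p\,(y')^mq$, where $m\geq1$, $p$ is a word in $Z$, and $q$ does not begin with $y'$ (both $p$ and $q$ may be empty). If a letter $y_1'$ of $q$ is replaced, then either it lies in a later block than $(y')^m$, or $y_1>y'$. Either way $y'$ stays to the left of $y_1$ after sorting, and the term is mixed. The other $m$ terms coincide, so
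$$
\bar d(u)\equiv m\,u^\circ \pmod N,\qquad u^\circ=p\,y\,(y')^{m-1}q .
$$
The non-mixed words of $E$ are those whose first letter from $X$ belongs to $Y$. Putting a prime on this letter keeps the word normal, since $y'$ immediately follows $y$ in $X$ and $y$ occurs only once. So $u\mapsto u^\circ$ is again a bijection between the two bases, and $m\neq0$ in $\Bbbk$.

The two steps together show that $\bar d$ is bijective. \hfill$\square$

Put $R=d^{-1}\colon M\to A$, so that $R(y)=y'$ and $R(w)=z_w$ for $z_w\in Z$. Define on $M$ the products
\begin{equation}\label{products}
a\succ b=R(a)b,\qquad a\prec b=aR(b),\qquad a\cdot b=ab.
\end{equation}

{\bf Theorem 1}. The space $M$ with the products \eqref{products} and the inclusion $C=\Bbbk Y\subset M$ is the universal enveloping preassociative (postassociative) algebra $U(C)$. Moreover, $U_n(C)=M_n$ for all $n$.

{\sc Proof}. {\it The identities.} By \eqref{Leibniz}, $d(R(a)R(b))=a*b$, that is, $R(a)R(b)=R(a*b)$. So the bijection $a+b'\mapsto a+R(b)$ is an isomorphism of $\hat M$ onto the associative algebra $B=M\oplus A$. By Lemma~2a, $M$ is postassociative, and it is preassociative in the pre-case. For $x,y\in C$, the relations of $B$ give $x'y-yx'=x\tr y$ and $xy-yx=[x,y]$. Thus the inclusion $C\to M^{(-)}$ is a homomorphism.

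{\it Generation.} We assign to each $w\in E$ a formal monomial $\mu(w)$ in $Y$ and $\succ,\prec,\cdot$ by induction on the degree:
\begin{equation}\label{mu}
\begin{gathered}
\mu(y)=y,\qquad \mu(tv)=\mu(d(t))\succ\mu(v),\\
\mu(vt)=\mu(v)\prec\mu(d(t)),\qquad \mu(vy)=\mu(v)\cdot y.
\end{gathered}
\end{equation}
Here $y\in Y$, $t\in Y'\cup Z$, $v\in E$, and the second line is used only when $v$ begins with a letter from $Y$. Exactly one rule applies to each word of $E$, and the last rule never applies in the pre-case. The monomial $\mu(w)$ has degree $\deg w$, and its value in $M$ is $w$, because $R(d(t))=t$. Conversely, a monomial of degree $n$ has its value in $M_n$, because $R(M_k)=A_k$ for all $k$. So $C$ generates $M$, and the monomials of degree at most $n$ span $M_n$.

{\it Universality.} Let $D$ be a preassociative (postassociative) algebra and $f\colon C\to D^{(-)}$ a homomorphism. Define a multiplicative map $\Phi$ from words to $\hat D$ by
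$$
\Phi(y)=f(y),\qquad \Phi(y')=f(y)',\qquad \Phi(z_w)=\Phi(w)',
$$
using induction on $k$ for $z_w\in Z_k$. The last formula makes sense, since $w$ contains a letter from $Y$ and so $\Phi(w)$ lies in the ideal $D$. By Lemma~2c, $\Phi$ respects the relations of $T(\hat C,Z)$. In the pre-case it also kills all words with two or more letters from $Y$, as $D^2=0$ in $\hat D$. We obtain a homomorphism $\Phi\colon B\to\hat D$ with $\Phi(M)\subset D$.

We claim that $\Phi(a)=\Phi(d(a))'$ for all $a\in A$. This holds for the generators. If it holds for $a$ and $b$, put $g=\Phi(d(a))$ and $h=\Phi(d(b))$. Then \eqref{Leibniz} and \eqref{hatD} give
$$
\Phi(d(ab))'=(g'h+gh'+gh)'=(g*h)'=g'h'=\Phi(ab),
$$
and the claim follows. It says that $\Phi(R(c))=\Phi(c)'$ for all $c\in M$. Comparing \eqref{products} with \eqref{hatD}, we conclude that $\Phi\colon M\to D$ preserves $\succ,\prec,\cdot$. It extends $f$, and it is the only such homomorphism because $C$ generates $M$. \hfill$\square$

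We can now prove the main theorem of~\cite{GubPBW}. Recall that $\Bbbk$ is arbitrary for post-Lie algebras and has characteristic zero for pre-Lie algebras.

{\bf Theorem 2}. a) Let $C$ be a pre- or post-Lie algebra, $L$ its universal enveloping Lie RB-algebra of weight $\lambda$, and $W$ the universal enveloping associative RB-algebra of $L$. Then $C$ embeds into $W$, and the pre- or postassociative subalgebra of $W$ generated by $C$ is $U(C)$.

b) Both $(\pre\Lie,\pre\As)$ and $(\post\Lie,\post\As)$ are PBW-pairs.

{\sc Proof}. a) The map $C\to L\to W$ extends to a homomorphism $\varphi\colon U(C)\to W$, whose image is the subalgebra in question. Take an embedding $j$ of $U(C)$ into an associative RB-algebra $Q$ (Lemma~3). By the universal properties of $L$ and $W$, the map $j|_C$ extends to a homomorphism of RB-algebras $\psi\colon W\to Q$. The homomorphisms $\psi\varphi$ and $j$ agree on $C$, so they are equal, and $\varphi$ is injective. Finally, $C\subset U(C)$ by Theorem~1.

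b) The set $E$ and the formal monomials \eqref{mu} depend only on the ordered set $Y$, and not on the operations of $C$. By Theorem~1 applied to $\Ab C$, the monomials $\mu(w)$, $w\in E$, form a basis of $U(\Ab C)$. By Theorem~1 applied to $C$, the classes of those of degree $n$ form a basis of $U_n(C)/U_{n-1}(C)$. So the map \eqref{canonical} takes a basis bijectively to a basis. \hfill$\square$

\section{Bases of the universal enveloping algebras}

Theorem~1 also settles the second half of the Problem: $E$ is a linear basis of $U(C)$. We spell it out, writing $R(y)$ for $y'$ and $R(w)$ for $z_w$. This basis differs from the one in~\cite{GubPBW}, since letters $R(w)$ may be adjacent in it. The basis of the larger algebra $W$ found in~\cite{GubPBW} is neither used nor reproved here.

\subsection{Post-Lie case}

{\bf Corollary 1}. For a post-Lie algebra $C$ over any field, $U(C)$ has the basis of words
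\begin{equation}\label{basis}
u_0R(w_1)u_1\ldots R(w_s)u_s,\quad s\geq0,
\end{equation}
defined inductively by the following conditions:

1) $u_0,\ldots,u_s$ are nondecreasing, possibly empty, words in $Y\cup R(Y)$, and at least one of them contains a letter from $Y$;

2) each $w_i$ is a mixed basis word whose last letter is in $Y\cup R(Y)$.

{\bf Example 1}. For $Y=\{y\}$, the basis words of degree at most three are
$$
y;\qquad y^2,\ \ yR(y);\qquad y^3,\ \ y^2R(y),\ \ yR(y)^2,\ \ yR(yR(y)),\ \ R(yR(y))y.
$$

\subsection{Pre-Lie case}

{\bf Corollary 2}. For a pre-Lie algebra $C$ over a field of characteristic zero, $U(C)$ has the basis of words \eqref{basis} defined inductively by the following conditions:

1) $u_0,\ldots,u_s$ are nondecreasing, possibly empty, words in $Y\cup R(Y)$ which together have exactly one occurrence of a letter from $Y$;

2) each $w_i$ is a basis word, mixed in the sense of the pre-case, whose last letter is in $Y\cup R(Y)$.

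For $Y=\{y\}$ there are no mixed normal words, and we recover the basis $yR(y)^k$, $k\geq0$, of~\cite{GubPBW}.

The characteristic was used only to invert $m$ in Step~2 of Lemma~4. The restriction cannot be dropped, because in characteristic $p$ a preassociative algebra gives a restricted pre-Lie algebra, as I.~Dokas showed~\cite{Dokas}. Here is a direct argument. The algebra in it is the one used in~\cite{GubAdo} to disprove an analogue of the Ado theorem.

{\bf Example 2}. Let $\mathrm{char}\,\Bbbk=p>0$, and let $C$ be the pre-Lie algebra with the basis $x,y$, where $x\tr y=y$ and the other products of basis elements are zero. Put $D=U(C)$ and keep the names $x,y$ for their images in $D$. In $\hat D$ we have $x'x=xx'$ and $x'y-yx'=y$. By \eqref{hatD}, the bijection $D'\to D$, $a'\mapsto a$, is a derivation. It sends $(x')^p$ to $p\,x(x')^{p-1}=0$. Hence $(x')^p=0$, and
$$
y=(\ad x')^p(y)=(x')^py-y(x')^p=0.
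$$
But $y\neq0$ in $U(\Ab C)$, since the space $C$ with zero products is a preassociative envelope of $\Ab C$. So \eqref{canonical} is not injective, and $(\pre\Lie,\pre\As)$ is a PBW-pair exactly when $\mathrm{char}\,\Bbbk=0$.

\begin{thebibliography}{99}

\bibitem{Aguiar}
M. Aguiar, Pre-Poisson algebras, {\it Lett. Math. Phys.} {\bf 54} (2000) 263--277.

\bibitem{Bai}
C. Bai, Double constructions of Frobenius algebras, Connes cocycles and their duality, arXiv:0808.3330.

\bibitem{BBGN}
C. Bai, O. Bellier, L. Guo, X. Ni, Splitting of operations, Manin products, and Rota--Baxter operators, {\it Int. Math. Res. Notices} {\bf 2013} (3) 485--524.

\bibitem{BGN}
C. Bai, L. Guo, X. Ni, $\mathcal O$-operators on associative algebras and dendriform algebras, arXiv:1003.2432.

\bibitem{Dokas}
I. Dokas, Pre-Lie algebras in positive characteristic, {\it J. Lie Theory} {\bf 23} (4) (2013) 937--952.

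\bibitem{Dots}
V. Dotsenko, Functorial PBW theorems for post-Lie algebras, {\it Commun. Algebra} {\bf 48} (5) (2020) 2072--2080, arXiv:1903.04435.

\bibitem{DF}
V. Dotsenko, L. Foissy, Enriched pre-Lie operads and freeness theorems, arXiv:2002.10536.

\bibitem{DT}
V. Dotsenko, P. Tamaroff, Endofunctors and Poincar\'{e}--Birkhoff--Witt theorems, {\it Int. Math. Res. Notices} {\bf 2021} (16) 12670--12690, arXiv:1804.06485.

\bibitem{Fard}
K. Ebrahimi-Fard, Loday-type algebras and the Rota--Baxter relation, {\it Lett. Math. Phys.} {\bf 61} (2002) 139--147.

\bibitem{Gerst}
M. Gerstenhaber, The cohomology structure of an associative ring, {\it Ann. of Math.} {\bf 78} (1963) 267--288.

\bibitem{GubPre}
V. Gubarev, Embedding of pre-Lie algebras into preassociative algebras, {\it Algebra Colloq.} {\bf 27} (2) (2020) 299--310, arXiv:1808.09822.

\bibitem{GubPost}
V. Gubarev, Embedding of post-Lie algebras into postassociative algebras, {\it New Trends in Algebras and Combinatorics}, World Scientific, Singapore, 2020, 57--67, arXiv:1808.08839.

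\bibitem{GubPBW}
V. Gubarev, Poincar\'{e}--Birkhoff--Witt theorem for pre-Lie and post-Lie algebras, {\it J. Lie Theory} {\bf 30} (1) (2020) 223--238, arXiv:1903.02960.

\bibitem{GubAdo}
V. Gubarev, Failure of Ado-type theorems for preLie and postLie algebras, arXiv:2609.29582.

\bibitem{GK}
V. Gubarev, P. Kolesnikov, Embedding of dendriform algebras into Rota--Baxter algebras, {\it Cent. Eur. J. Math.} {\bf 11} (2) (2013) 226--245.

\bibitem{Kol}
P. Kolesnikov, Gr\"{o}bner--Shirshov bases for pre-associative algebras, {\it Commun. Algebra} {\bf 45} (12) (2017) 5283--5296.

\bibitem{Loday}
J.-L. Loday, Dialgebras, {\it Dialgebras and Related Operads}, Lecture Notes in Math. {\bf 1763}, Springer, Berlin, 2001, 7--66.

\bibitem{LR}
J.-L. Loday, M. Ronco, Trialgebras and families of polytopes, {\it Contemp. Math.} {\bf 346} (2004) 369--398.

\bibitem{MS}
A.A. Mikhalev, I.P. Shestakov, PBW-pairs of varieties of linear algebras, {\it Commun. Algebra} {\bf 42} (2) (2014) 667--687.

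\bibitem{Tate}
J. Tate, Homology of Noetherian rings and local rings, {\it Illinois J. Math.} {\bf 1} (1957) 14--27.

\bibitem{Vallette}
B. Vallette, Homology of generalized partition posets, {\it J. Pure Appl. Algebra} {\bf 208} (2) (2007) 699--725.

\bibitem{Vinberg}
E.B. Vinberg, The theory of homogeneous convex cones, {\it Tr. Mosk. Mat. Obs.} {\bf 12} (1963) 303--358.

\end{thebibliography}
\end{document}
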